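\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{defin}[teor]{Definition}
\theoremstyle{definition}
\newtheorem{oss}[teor]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rad}{rad}
\newcommand{\Linf}{\mathcal{L}_\infty}
\newcommand{\mm}{\mathfrak{m}}

\title[Decomposition of length functions]{A short proof of the decomposition of length functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Spirito's theorem that a length function on a Pr\"ufer domain whose ideals have finitely many minimal primes is the sum of its localizations over its total spectrum. The proof compares a cyclic module with the direct sum of its localizations at its minimal primes, and it covers Noetherian domains at the same time. The same comparison gives the decomposition along a Jaffard family.
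\end{abstract}

\maketitle

\section{Introduction}
Composition length and rank are both additive on exact sequences, and both can be computed from finitely generated submodules. Northcott and Reufel \cite{NR} took these two properties as the definition of a \emph{length function}. Such functions are described in \cite{NR,zanardo} for valuation domains and in \cite{vamos} for Noetherian rings. Spirito \cite{spirito} found three settings in which a length function $\ell$ on a domain $D$ is a sum of functions $\ell\otimes T\colon M\mapsto\ell(M\otimes_DT)$, with $T$ an overring of $D$. If $D$ is a Pr\"ufer domain whose ideals have finitely many minimal primes, or if $D$ is Noetherian, then
\begin{equation}\label{eq:main}
\ell=\sum_{P\in\Sigma(\ell)}\ell\otimes D_P,
\end{equation}
where $\Sigma(\ell)$ consists of the radicals of the primary ideals $Q$ with $\ell(D/Q)>0$ \cite[Theorem 5.4 and Proposition 4.5]{spirito}. If $\Theta$ is a Jaffard family of $D$ and $\ell(D)=\infty$, then $\ell=\sum_{T\in\Theta}\ell\otimes T$ \cite[Theorem 3.10]{spirito}. The finiteness hypotheses were later weakened, by means of transfinite derived sequences, for functions taking only the values $0$ and $\infty$ \cite{derived,radical}. For arbitrary length functions on Pr\"ufer domains, the original proof of \eqref{eq:main} is the only one we know of.

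In \cite{spirito} each setting has its own argument. The Pr\"ufer case is reached in three stages: $\ell(D/I)$ is computed first for primary ideals, then for ideals with prime radical, and then in general, by induction along a comaximal decomposition of $I$ built from auxiliary overrings. The Noetherian case relies on V\'amos' result that $\ell$ is determined by the modules $D/P$ with $P$ prime. The Jaffard case uses a structure result on Jaffard families to split $K/D$, where $K$ is the quotient field, and then applies $\mathrm{Tor}$.

Our aim is to obtain all three theorems directly from the natural map
\[
D/I\longrightarrow\bigoplus_TT/IT,
\]
where $T$ runs over the Jaffard family or over the localizations at the minimal primes of $I$. None of the intermediate results just listed is needed. We assume only the basic facts on localization and flatness, and prime avoidance.

In Section \ref{sect:background} we observe that the kernel and the cokernel of this map vanish after tensoring with any of the rings $T$. In Section \ref{sect:jaffard} we deduce that for a Jaffard family they are zero, which gives the decomposition (Theorem \ref{teor:jaffard}) and the resulting product description of the length functions (Corollary \ref{cor:product}). In Section \ref{sect:prufer} we prove \eqref{eq:main} (Theorem \ref{teor:main}). There, unless both sides are trivially infinite at $D/I$, a single statement (Lemma \ref{lemma:null}) shows that the kernel and the cokernel have length zero and that the nonminimal primes contribute nothing to the sum.

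Several ingredients come from earlier work. The cancellation in Lemma \ref{lemma:null} goes back to \cite[Lemma 2]{NR}; see also \cite[Lemma 3]{vamos} and \cite[Lemma 4.3]{spirito}. Testing for length zero on annihilators, and comparing ideals in the localizations of a Pr\"ufer domain, are devices used in \cite[Propositions 4.4 and 5.1]{spirito}. Passing to the minimal primes of a module is familiar from the associativity formula for multiplicities. The isomorphism found in Section \ref{sect:jaffard} is due to Matlis \cite[Theorem 22]{matlis} for $h$-local domains and to Spirito \cite[Lemma 3.9]{spirito} in general. The main saving here comes from performing the cancellation in $D/\rad(I)$, which treats all minimal primes together and removes the need to decompose $I$.

\section{Background and notation}\label{sect:background}
Throughout, $D$ is an integral domain with quotient field $K$, and unlabelled tensor products are over $D$. We write $M_P$ for $M\otimes D_P$.

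A \emph{length function} on $D$ assigns to each $D$-module $M$ a value $\ell(M)\in[0,\infty]$ in such a way that $\ell(0)=0$, that $\ell$ is additive on short exact sequences, and that $\ell(M)$ is the supremum of the values of $\ell$ on the finitely generated submodules of $M$ (\emph{upper continuity}). Thus passing to a submodule or a quotient cannot increase $\ell$, and the length of a directed union is the supremum of the lengths of its terms. Length functions are ordered pointwise, and $\Linf(D)$ is the set of those with $\ell(D)=\infty$.

The following facts are well known; for the first two, see \cite[Proposition 3.3]{zanardo} and \cite[Lemma 4.1]{spirito}.

\begin{lemma}\label{lemma:basic}
Let $\ell$ be a length function on $D$.
\begin{enumerate}[(a)]
\item\label{basic:cyclic} $\ell$ is determined by its values on cyclic modules.
\item\label{basic:zero} If all cyclic submodules of $M$ have length zero, so does $M$.
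\item\label{basic:power} If $A,B$ are ideals, $\ell(D/B)=0$ and $B^k\subseteq A$ for some $k$, then $\ell(D/A)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
A finitely generated module has a finite filtration with cyclic factors, and it is a quotient of a finite direct sum of its cyclic submodules. With upper continuity, this gives \ref{basic:cyclic} and \ref{basic:zero}. In \ref{basic:power}, each $B^i/B^{i+1}$ has length zero by \ref{basic:zero}, so $\ell(D/A)\leq\ell(D/B^k)=0$.
\end{proof}

An \emph{overring} of $D$ is a subring of $K$ containing $D$. Let $T$ be a flat overring. A length function $\ell$ on $D$ restricts to a function $\ell_T$ on $T$-modules, and a length function $\lambda$ on $T$ defines a function $\lambda^D(M):=\lambda(M\otimes T)$ on $D$-modules. Both are additive, the second by flatness. Both are upper continuous: a $T$-module is the directed union of its finitely generated $T$-submodules, and $M\otimes T$ is the directed union of the $N\otimes T$ with $N\subseteq M$ finitely generated. In particular, $\ell\otimes T:=(\ell_T)^D$ is a length function on $D$.

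Infinite sums in $[0,\infty]$ are understood as suprema of finite subsums. The pointwise sum of any family of length functions is a length function, since such sums commute with addition and with directed suprema.

If $T$ and $U$ are flat overrings, then $T\otimes U$ embeds in $K\otimes U=K$, so multiplication identifies $T\otimes U$ with $TU$. In particular $U\otimes U\simeq U$, and hence $N\otimes U\simeq N$ for every $U$-module $N$.

\begin{lemma}\label{lemma:map}
Let $M$ be a $D$-module and $\Theta$ a set of flat overrings. Suppose that $M\otimes T=0$ for all but finitely many $T\in\Theta$, and that $M\otimes T\otimes U=0$ for all distinct $T,U\in\Theta$. If $N$ is the kernel or the cokernel of the natural map
\[
\phi\colon M\longrightarrow\bigoplus_{T\in\Theta}M\otimes T,
\]
then $N\otimes U=0$ for every $U\in\Theta$.
\end{lemma}
\begin{proof}
Tensoring with $U$ is exact, and it turns $\phi$ into the isomorphism $M\otimes U\to M\otimes U\otimes U$.
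\end{proof}

\section{Jaffard families}\label{sect:jaffard}
As in \cite{spirito}, a \emph{Jaffard family} of $D$ is a nonempty set $\Theta$ of flat overrings, different from $K$, which is:
\begin{itemize}
\item \emph{complete}: each ideal $A$ of $D$ equals $\bigcap_{T\in\Theta}AT$;
\item \emph{independent}: $TU=K$ for distinct $T,U\in\Theta$;
\item \emph{locally finite}: each nonzero element of $K$ is a unit in all but finitely many $T\in\Theta$.
\end{itemize}

\begin{teor}\label{teor:jaffard}
If $\Theta$ is a Jaffard family of $D$ and $\ell\in\Linf(D)$, then $\ell=\sum_{T\in\Theta}\ell\otimes T$.
\end{teor}
\begin{proof}
By Lemma \ref{lemma:basic}\ref{basic:cyclic}, it suffices to compare the two sides at $M=D/I$. If $I=(0)$, both are infinite, as $\ell(T)\geq\ell(D)$. If $I\neq(0)$, then $M\otimes K=0$, so Lemma \ref{lemma:map} applies by local finiteness and independence. Let $D/A$ be a cyclic submodule of the kernel or of the cokernel of $\phi$. By flatness, $T/AT=0$ for every $T\in\Theta$, and completeness gives $1\in A$. Thus $\phi$ is an isomorphism. Its target has only finitely many nonzero summands, so $\ell(M)=\sum_T\ell(M\otimes T)$.
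\end{proof}

The product description of \cite[Theorem 3.11]{spirito} follows as it does there.

\begin{cor}\label{cor:product}
If $\Theta$ is a Jaffard family of $D$, then $\ell\mapsto(\ell_T)_T$ and $(\lambda_T)_T\mapsto\sum_T(\lambda_T)^D$ are mutually inverse order isomorphisms between $\Linf(D)$ and $\prod_{T\in\Theta}\Linf(T)$.
\end{cor}
\begin{proof}
Both maps preserve the order, and they land in the stated sets because $\ell_T(T)\geq\ell(D)$ and $(\lambda_T)^D(D)=\lambda_T(T)$. One composite is the identity by Theorem \ref{teor:jaffard}. For the other, we must check that $\sum_T\lambda_T(N\otimes T)=\lambda_U(N)$ when $U\in\Theta$ and $N=U/J$ is a cyclic $U$-module. The term with $T=U$ is $\lambda_U(N)$, which is infinite if $J=(0)$. If $J\neq(0)$, then $N$ is a torsion $D$-module, and the other terms vanish because $N\otimes T\simeq N\otimes U\otimes T\simeq N\otimes K=0$.
\end{proof}

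\begin{oss}
Every value of $\ell_T$ is a value of $\ell$, and every value of $\ell$ is a sum of values of the $\ell_T$. Hence $\ell\in\Linf(D)$ takes only the values $0$ and $\infty$ if and only if each $\ell_T$ does. When $\Theta$ is finite, the same equivalence holds for the property of taking finitely many values in each bounded interval.
\end{oss}

\section{Pr\"ufer and Noetherian domains}\label{sect:prufer}
Recall that $D$ is a \emph{Pr\"ufer domain} if the ideals of $D_\mm$ are totally ordered by inclusion for every maximal ideal $\mm$.

\begin{defin}[{\cite[Definition 5.2]{spirito}}]
A prime ideal $P$ belongs to the \emph{total spectrum} $\Sigma(\ell)$ of a length function $\ell$ if there is a $P$-primary ideal $Q$ with $\ell(D/Q)>0$.
\end{defin}

In a Noetherian domain, every $P$-primary ideal contains a power of $P$. By Lemma \ref{lemma:basic}\ref{basic:power} we then have $\Sigma(\ell)=\{P\in\Spec(D)\mid\ell(D/P)>0\}$, which is the index set used in \cite[Proposition 4.5]{spirito}.

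\begin{lemma}\label{lemma:null}
Let $\ell$ be a length function on a Pr\"ufer or Noetherian domain $D$. Let $I$ be a proper ideal with finitely many minimal primes $P_1,\ldots,P_n$, and suppose that $\ell(D/P_i)<\infty$ for all $i$. If $A$ is an ideal such that $I\subseteq\rad(A)$ and $A\nsubseteq P_i$ for all $i$, then $\ell(D/A)=0$.
\end{lemma}
\begin{proof}
Put $J:=\rad(I)=\bigcap_iP_i$, and use prime avoidance to choose $s\in A$ outside every $P_i$. Since $D/J$ embeds in $\bigoplus_iD/P_i$, we have $\ell(D/J)<\infty$, and the sequence
\[
0\longrightarrow D/J\overset{s}{\longrightarrow}D/J\longrightarrow D/(J+sD)\longrightarrow 0
\]
is exact. Hence $\ell(D/(J+sD))=0$. If $A$ contains $J^k$, then it contains $(J+sD)^k$; so by Lemma \ref{lemma:basic}\ref{basic:power} it remains to find a power of $J$ inside $A$.

If $D$ is Noetherian, there is one because $J\subseteq\rad(A)$. If $D$ is Pr\"ufer, we check locally that $J\subseteq A$. A maximal ideal $\mm\supseteq A$ contains $I$, and so contains some $P_i$. Since $s\notin P_iD_\mm$ and the ideals of $D_\mm$ are totally ordered, $JD_\mm\subseteq P_iD_\mm\subseteq sD_\mm\subseteq AD_\mm$.
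\end{proof}

\begin{teor}\label{teor:main}
Suppose that $D$ is a Pr\"ufer domain in which each ideal has finitely many minimal primes, or that $D$ is a Noetherian domain. Then every length function $\ell$ on $D$ satisfies
\[
\ell=\sum_{P\in\Sigma(\ell)}\ell\otimes D_P.
\]
\end{teor}
\begin{proof}
By Lemma \ref{lemma:basic}\ref{basic:cyclic}, it suffices to compare the two sides at $M=D/I$, where $I$ is a proper ideal. Let $P_1,\ldots,P_n$ be the minimal primes of $I$. If some $\ell(D/P_i)$ is infinite, then $P_i\in\Sigma(\ell)$, and both sides are infinite because $D/P_i$ is a subquotient of both $M$ and $M_{P_i}$. We may therefore assume that every $\ell(D/P_i)$ is finite.

As $P_i$ is minimal over $I$, the elements of $P_i$ act nilpotently on $M_{P_i}$, while those of $D\setminus P_i$ act bijectively. Hence every nonzero element of $M_{P_i}$ has a $P_i$-primary annihilator in $D$; moreover, $(M_{P_i})_{P_j}=0$ for $j\neq i$, since $P_i\nsubseteq P_j$.

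Let $x$ lie in the kernel or in the cokernel of $\phi\colon M\to\bigoplus_iM_{P_i}$. Then $\Ann(x)$ contains $I$, and by Lemma \ref{lemma:map} it is contained in no $P_i$. Lemma \ref{lemma:null} gives $\ell(xD)=0$. By Lemma \ref{lemma:basic}\ref{basic:zero}, the kernel and the cokernel have length zero, and so
\[
\ell(M)=\ell(\phi(M))=\sum_{i=1}^n\ell(M_{P_i}).
\]

It remains to see that this sum and $\sum_{P\in\Sigma(\ell)}\ell(M_P)$ differ only by zero terms. If $P_i\notin\Sigma(\ell)$, then $\ell(M_{P_i})=0$ by Lemma \ref{lemma:basic}\ref{basic:zero}, as the nonzero cyclic submodules of $M_{P_i}$ have $P_i$-primary annihilators. Conversely, let $P\in\Sigma(\ell)$ be different from all the $P_i$. If $P$ contained $I$, then no $P$-primary ideal $Q$ would be contained in any $P_i$, by minimality, and Lemma \ref{lemma:null} would give $\ell(D/Q)=0$ for all such $Q$, contradicting $P\in\Sigma(\ell)$. Thus $I\nsubseteq P$, and $M_P=0$.
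\end{proof}

\begin{oss}
In the Pr\"ufer case the hypothesis on minimal primes cannot simply be dropped: the formula fails for a suitable length function on the ring of all algebraic integers \cite[Example 6.10]{spirito}.
\end{oss}

\end{document}
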